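\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\square$\medskip}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bW}{\overline{W}}
\newcommand{\clip}{\mathrm{clip}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{{\bf Fully smooth multipartite soft covering without pairwise
independence: optimal error and expander walks}}
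\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sen \cite{Sen:flatten} gave a fully smooth one shot multipartite soft
covering lemma for classical quantum states that tolerates a limited loss
of pairwise independence. Its error is of order $\epsilon^{1/128}$ in the
smoothing parameter $\epsilon$. Under a weaker assumption on the
dependence, we obtain error of order $\epsilon^{1/2}$, with the smooth
R\'{e}nyi-2 divergence in place of the smooth max divergence. We show that
the exponent $1/2$ is optimal, however many samples are drawn. Pairwise
independent samples are known to achieve error of order $\epsilon$, so
this kind of dependence costs exactly one square root. Our upper bound
follows from a covering inequality for arbitrarily dependent random
positive semidefinite matrices, which we prove by telescoping over pairs
of samples.

We also prove fully smooth multipartite soft covering for expander walks,
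in expectation and in concentration, answering a question posed in
\cite{Sen:flatten}. Here the error is linear in $\epsilon$. The failure
probability is exponentially small in the length of the shortest walk,
and depends neither on the Hilbert space dimension nor on the sizes of
the graphs.
\end{abstract}

\section{Introduction}
A one shot inner bound in network information theory usually involves
several smooth divergences, and each of them perturbs the underlying
state in its own way. Classically the perturbations can be merged by
taking a pointwise minimum. The quantum analogue of this step is the
simultaneous smoothing problem \cite{drescher:simultaneous}, and Collins
\cite{Collins} has recently shown that simultaneous quantum typicality
fails in general. Proofs of multipartite quantum covering lemmas
therefore have to work around it.

The standard way to do so is telescoping, due to Cheng, Gao and Berta
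\cite{Cheng:convexsplit} and to Colomer and Winter
\cite{Colomer:decoupling}, and made fully smooth by Sen
\cite{Sen:telescoping}. One writes the covering error as a sum of mean
zero terms and smooths each term separately. For a single party, recent
works give sharper one shot bounds \cite{Wilde:convexsplit,Shteyner} and
exact exponents \cite{Cheng:exponents}. All these covering results assume
that the samples are at least pairwise independent.

The closest work to ours is \cite{Sen:flatten}. To our knowledge it has
the only fully smooth multipartite soft covering lemma without this
assumption. There the state produced by one sample, conditioned on
another sample, need only be dominated by its pairwise independent value.
Three parameters $(e,f,g)$, recalled in Section~\ref{sec:warmup}, measure
the quality of the domination. For a fixed number $k$ of parties, and with
$\frac12\log\epsilon^{-1}+3$ bits of slack in the rates, the main theorem
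of \cite{Sen:flatten} bounds the error by
\begin{equation}
\label{eq:old}
O(\epsilon^{1/128} + e^{1/4} + g^{1/4}).
\end{equation}
Expander walks do not fit this framework. The paper
\cite{Sen:MatrixChernoff} treats one party taking an expander walk, and
many parties taking independent samples. The case of many parties taking
expander walks is left open in \cite{Sen:flatten}, both in expectation
and in concentration.

In this paper we find the correct order of the error in
Equation~\ref{eq:old}, and we solve the expander problem. With
$\log\delta^{-1}$ bits of slack, Theorem~\ref{thm:main} bounds the error
by
\begin{equation}
\label{eq:new}
\sqrt{2g} + 5\cdot 3^k(\sqrt{\epsilon}+\sqrt{e}+\sqrt{\delta}).
\end{equation}
Proposition~\ref{prop:lower} shows that none of the four exponents can be
increased. To reach error $\alpha$, one now needs smoothing of order
$\alpha^2$ instead of $\alpha^{128}$, and about $2\log\alpha^{-1}$ bits of
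slack instead of $64\log\alpha^{-1}$. Theorem~\ref{thm:sampler} then shows
that any sampling method with a scalar Bernstein bound achieves fully
smooth multipartite soft covering in concentration. Expander walks are
such a method.

The first result rests on applying inclusion-exclusion to the entries of
a weighted Gram matrix of the samples. This is a combinatorial identity,
so no mean zero property is needed. The second result rests on a vector
valued concentration lemma whose conclusion has the same form as its
hypothesis, so that it can be applied to the parties one after another.

Several ingredients are borrowed. Conditioning on the transmitted
codeword and averaging over the others is a familiar classical device
\cite{Cuff,Yassaee}. Pairing a smoothed state with an unsmoothed one
inside a second moment is an idea of \cite{Sen:flatten}. Our quadratic
form belongs to the family studied by Lesniewski and Ruskai
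\cite{Lesniewski}, and its symmetric version appears in one shot bounds in
\cite{Regula,Shteyner}. The concentration lemma uses the Gaussian
perturbation method of Catoni and Giulini \cite{Catoni}. Other
concentration bounds for matrix or vector valued sums along a single
Markov chain can be found in \cite{Garg,NaorRaoRegev,Rao}.

\subsection{Organisation of the paper}
Section~\ref{sec:warmup} defines the problem and explains the main idea
in a special case. Section~\ref{sec:prelims} collects the matrix
inequalities that we need. Section~\ref{sec:general} proves the covering
inequality for arbitrarily dependent samples, and Section~\ref{sec:main}
deduces the main theorem from it. Section~\ref{sec:lower} gives the
matching lower bounds. Section~\ref{sec:expander}, on expander walks, does
not depend on Sections~\ref{sec:general} to \ref{sec:lower}.
Section~\ref{sec:conclusion} lists some open questions.

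\section{Warmup: Telescoping over pairs of samples}
\label{sec:warmup}
All alphabets, Hilbert space dimensions and codebook sample spaces are
finite. Logarithms are to base two unless written $\ln$. The letter $e$ is
always a parameter, and we write $\exp$ for the exponential function.

Let $p$ be a probability distribution on
$\cX := \cX_1\times\cdots\times\cX_k$. Let
$q := q^{X_1}\times\cdots\times q^{X_k}$ be a product distribution whose
support contains that of $p$. For $x\in\cX$ let $\rho_x$ be a normalised
density matrix on $M$. The {\em control state} is
$\rho^{X_{[k]}M} := \sum_x p(x)\ketbra{x}\otimes\rho_x$, and we write
$\rho := \rho^M$. After discarding unused symbols and restricting $M$ to
the support of $\rho$, we can assume that $q>0$ and $\rho>0$. For
$S\subseteq[k]$ put
\[
W(x) := \frac{p(x)}{q(x)}\rho_x, \qquad
W_S(x_S) := \E_{x\sim q}[W(x) \mid x_S].
\]
Then $W_\emptyset=\rho$ and
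$\rho^{X_SM}=\sum_{x_S}q(x_S)\ketbra{x_S}\otimes W_S(x_S)$.

Party $s$ draws samples $x_s(1),\ldots,x_s(A_s)\in\cX_s$. Write
$A_S:=\prod_{s\in S}A_s$. For an index $a\in[A_1]\times\cdots\times[A_k]$
let $x(a):=(x_1(a_1),\ldots,x_k(a_k))$. We always assume that each $x(a)$
has distribution $q$. The {\em sample average covering state} is
\[
\sigma := A_{[k]}^{-1}\sum_a W(x(a)),
\]
and the {\em covering error} is $\|\sigma-\rho\|_1$.

Let $\cN_S(a)$ be the set of indices $b$ with $\{s: a_s=b_s\}=S$. It has
at most $A_{[k]}/A_S$ elements. Define
\[
\bW_{a,S}(x) := \frac{A_S}{A_{[k]}}
\sum_{b\in\cN_S(a)}\E[W(x(b)) \mid x(a)=x].
\]
If the parties are independent and each draws pairwise independent
samples, then $\bW_{a,S}(x)\leq W_S(x_S)$. We relax this as follows.
\begin{definition}
\label{def:dependent}
Let $e,g\geq 0$, and let $f=(f_S)_{S\neq\emptyset}$ be positive numbers.
Put $f_\emptyset:=1+g$. The samples are {\em $(e,f,g)$-dependent} if for
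every $a$ and every $S\subseteq[k]$ there is a function
$\theta:\cX\to[0,1]$ such that
\[
\E_{x\sim p}[1-\theta(x)]\leq e, \qquad
\theta(x)\,\bW_{a,S}(x)\leq f_S\,W_S(x_S)
\mbox{ whenever } p(x)>0.
\]
\end{definition}
One can always take $f_{[k]}=1$.

The hypothesis of \cite[Definition~3]{Sen:flatten} is a special case. It
asks that the parties be independent, and that the distribution of a pair
of samples not depend on their positions. It also asks, for each $S$, for
a distribution $p'$ with $\|p-p'\|_1<e$ and an operator inequality which
implies $p'(x)\bW_{a,S}(x)\leq f_S\,p(x)W_S(x_S)$. Here $f_S=f(e)$ for
nonempty $S$, and $g=g(e)$. Taking $\theta:=\min\{1,p'/p\}$ gives
Definition~\ref{def:dependent}.

As explained in \cite{Sen:flatten}, the mean zero terms of ordinary
telescoping are no longer orthogonal under such a hypothesis. The
following picture, given only as motivation, suggests a way out. Let
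$k=2$, $e=0$ and $\rho=\one/|M|$, and suppose that
$\sigma=\sum_a\ketbra{v_a}$. The covering error depends only on the
nonzero eigenvalues of $\sigma$. These are also the nonzero eigenvalues of
the Gram matrix $G:=(\langle v_a|v_b\rangle)_{a,b}$. Let $G_T$ keep only
the entries for which $a$ and $b$ agree on $T$. Let $G_{\mathrm{off}}$
keep only those for which they differ in both coordinates. For every
outcome of the sampling,
\[
G = G_{\mathrm{off}} + G_{\{1\}} + G_{\{2\}} - G_{\{1,2\}}.
\]
Definition~\ref{def:dependent} gives
$\E\|G_{\mathrm{off}}\|_2^2\leq(1+g)/|M|$ without any smoothing. The other
three matrices are positive semidefinite and block diagonal, and each can
be smoothed without regard to the others.

For general $\rho$, the paper \cite{Sen:flatten} reduces to the completely
mixed case by a flattening map, which its Proposition~4 asserts to
preserve fidelity. That identity does not hold as stated. Flatten with
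respect to $\rho=\mathrm{diag}(1/3,2/3)$, using multiplicities $1$ and
$2$. Then $\rho$ becomes completely mixed in dimension three, and
$\ketbra{+}$ becomes a state with eigenvalues $3/4$ and $1/4$. Their
fidelity rises from $1/\sqrt2$ to $(1+\sqrt3)/(2\sqrt3)$. We do not use
flattening, or any other result of \cite{Sen:flatten}. Instead we insert
matrix weights into the Gram matrix.

\section{Preliminaries}
\label{sec:prelims}
We use the same divergences as \cite{Sen:flatten}. For $\beta>0$,
\[
D_2(\alpha\|\beta):=\log\|\beta^{-1/4}\alpha\beta^{-1/4}\|_2^2,\qquad
D_\infty(\alpha\|\beta):=\log\|\beta^{-1/2}\alpha\beta^{-1/2}\|_\infty.
\]
For normalised $\alpha$ and $0\leq\epsilon<1$, the smooth divergences
$D_2^\epsilon$ and $D_\infty^\epsilon$ are the minima over subnormalised
density matrices $\alpha'$ with $\|\alpha'-\alpha\|_1\leq\epsilon$. They
satisfy $D_2^\epsilon\leq D_\infty^\epsilon$. We abbreviate
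\[
D^\epsilon_S := D_2^\epsilon(\rho^{X_SM}\,\|\,q^{X_S}\otimes\rho),\qquad
|N|_\rho := \|\rho^{-1/4}N\rho^{-1/4}\|_2.
\]

The first fact is the matrix weighted Cauchy-Schwarz inequality. It
follows from the usual one and
$\|\rho^{1/4}H\rho^{1/4}\|_2^2=\Tr[(\rho^{1/2}H)^2]\leq\Tr[\rho H^2]$.
\begin{fact}
\label{fact:CS}
For Hermitian $N$ and $H$,
$|\Tr[NH]|\leq|N|_\rho\sqrt{\Tr[\rho H^2]}$. In particular,
$\|N\|_1\leq|N|_\rho$.
\end{fact}

For the second fact, take an optimal state in the definition of
$D^\epsilon_S$ and call its diagonal blocks $q(x_S)W'_S(x_S)$. Deleting
the off diagonal blocks increases neither of the two norms involved.
\begin{fact}
\label{fact:split}
We can write $W_S=W'_S+W''_S$, where both functions are Hermitian valued,
$\E_q|W'_S|_\rho^2\leq2^{D^\epsilon_S}$ and $\E_q\|W''_S\|_1\leq\epsilon$.
\end{fact}

\subsection{A quadratic form that bounds the trace distance}
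For $\alpha\geq0$ and $t \geq 0$ let $K_\alpha(t):=\exp(-t\alpha/2)$. Fix a
positive semidefinite matrix $\sigma$ on $M$. For Hermitian $N$ define
\[
\cL(N):=\int_0^\infty K_\rho(t)NK_\rho(t)\,dt,\qquad
\cR(N):=\int_0^\infty K_\rho(t)NK_\sigma(t)\,dt,\qquad
Q(N):=\Tr[N\cR(N)].
\]
The integrals converge because $\rho>0$. Taking matrix elements between
eigenvectors shows that $L=\cL(N)$ and $Z=\cR(N)$ are the unique solutions
of
\begin{equation}
\label{eq:sylvester}
\rho L+L\rho=2N,\qquad \rho Z+Z\sigma=2N.
\end{equation}
The map $\cL$ preserves the L\"{o}wner order, and $\cL(\rho)=\one$. One
can think of $\cL(N)$, the symmetric logarithmic derivative, as the
likelihood ratio of $N$ to $\rho$.

\begin{lemma}
\label{lem:Q}
Let $N$ be Hermitian and $Z:=\cR(N)$. Then:
\begin{enumerate}
\item[(a)] $2Q(N)=\Tr[Z^\dag\rho Z]+\Tr[Z\sigma Z^\dag]$;
\item[(b)] $\|N\|_1^2\leq\frac12(1+\Tr\sigma)\,Q(N)$;
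\item[(c)] $\cR(\sigma)=\one+\frac12\cR(\sigma-\rho)$ and
$Q(\sigma-\rho)=4Q(\sigma)-6\Tr\sigma+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Equation~\ref{eq:sylvester}, the right side of (a) equals
$2\Tr[Z^\dag N]$. It is real, so it also equals the conjugate $2\Tr[NZ]$.

For (b), pick a Hermitian unitary $H$ with $\|N\|_1=\Tr[HN]$. Then
\[
2\|N\|_1=\Tr[H\rho Z]+\Tr[HZ\sigma]
\leq\|\rho^{1/2}Z\|_2+\sqrt{\Tr\sigma}\,\|Z\sigma^{1/2}\|_2
\leq\sqrt{1+\Tr\sigma}\,\sqrt{2Q(N)}.
\]

The first identity of (c) follows from $\cR(\rho+\sigma)=2\cdot\one$. It
gives $Q(\sigma-\rho)=2\Tr[(\sigma-\rho)(\cR(\sigma)-\one)]$. Taking the
trace in Equation~\ref{eq:sylvester} gives
$\Tr[\rho\cR(\sigma)]=2\Tr\sigma-Q(\sigma)$. Substituting this proves the
second identity.
\end{proof}

\subsection{From smooth divergences to likelihood ratio tails}
For $y\geq0$ and $g \geq 0$ define
\[
\psi(y):=\frac{y}{1+y},\qquad
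\chi_g(y):=1-\frac{1+g}{\max\{y,\,1+g\}}.
\]
Both functions are nondecreasing and take values in $[0,1]$. The function
$\psi(y)=1-(1+y)^{-1}$ is operator monotone.

\begin{lemma}
\label{lem:tail}
Let $c>0$ and $\eta:=\E_q\Tr[W_S\,\psi(c\,\cL(W_S))]$. Then
$\sqrt{\eta}\leq\sqrt{\epsilon}+\sqrt{c\,2^{D^\epsilon_S}}$.
\end{lemma}
\begin{proof}
For each $x_S$ let $L:=\cL(W_S(x_S))\geq0$ and $H:=\psi(cL)$. These
matrices commute, $0\leq H\leq\one$ and $H^2\leq cLH$. By
Equation~\ref{eq:sylvester},
\[
\Tr[\rho H^2]\leq c\Tr[\rho LH]=\frac c2\Tr[(\rho L+L\rho)H]=c\Tr[W_SH].
\]
So $\E_q\Tr[\rho H^2]\leq c\eta$. Facts~\ref{fact:CS} and \ref{fact:split}
and Cauchy-Schwarz now give
\[
\eta=\E_q\Tr[W''_SH]+\E_q\Tr[W'_SH]
\leq\epsilon+\sqrt{c\,2^{D^\epsilon_S}}\,\sqrt{\eta}.
\]
Solving this quadratic inequality for $\sqrt\eta$ proves the lemma.
\end{proof}

\section{Soft covering for arbitrarily dependent samples}
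\label{sec:general}
In this section we assume nothing about how the samples depend on one
another. Let $I$ be any finite set of $k$-tuples. For $i\in I$, let
$\cN_S(i)$ be the set of $j\in I$ that agree with $i$ exactly on the
coordinates in $S$.

\begin{proposition}
\label{prop:general}
Let $\rho>0$ be a normalised density matrix and let $g\geq0$. Let
$(\xi_i)_{i\in I}$ be jointly distributed random variables, and let
$\tau_i$ be a positive semidefinite matrix determined by $\xi_i$. Put
$\sigma:=\sum_i\tau_i$, and suppose that $\E\Tr\sigma=1$. Define
\[
Y_{i,S}:=\cL\Big(\sum_{j\in\cN_S(i)}\E[\tau_j\mid\xi_i]\Big),\qquad
F_{i,S}:=
\left\{\begin{array}{ll}
\psi(Y_{i,S}) & S\neq\emptyset,\\
\chi_g(Y_{i,\emptyset}) & S=\emptyset,
\end{array}\right.
\qquad
\eta_S:=\sum_i\E\Tr[\tau_iF_{i,S}].
\]
Then,
\[
\E\|\sigma-\rho\|_1\leq
\sqrt{2g}+5\sum_{S\subseteq[k]}2^{k-|S|}\sqrt{\eta_S}.
\]
\end{proposition}

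\noindent{\bf Remark:}
The numbers $\eta_S$ are controlled by tail probabilities. Choose
$(i,\xi_i)$ with weight $\Pr[\xi_i]\Tr\tau_i$, and measure the observable
$Y_{i,S}$ on the state $\tau_i/\Tr\tau_i$. For $S\neq\emptyset$, $\eta_S$
is at most $\delta$ plus the probability that the outcome exceeds
$\delta$. Similarly, $\eta_\emptyset$ is at most the probability that the
outcome exceeds $1+g$. So the proposition acts as a union bound for $2^k$
observables which need not commute.

\medskip

We now prove Proposition~\ref{prop:general}. Throughout, $\cR$ and $Q$ are
formed using the random matrix $\sigma$. Put
\[
\Theta:=\sum_{S\subseteq[k]}2^{k-|S|}\sqrt{\eta_S},\qquad
d:=\tfrac14\E[Q(\sigma-\rho)]\geq0.
\]
Note that $\sum_S\eta_S\leq\Theta^2$. Lemma~\ref{lem:Q}(b), Cauchy-Schwarz
and $\E\Tr\sigma=1$ give $\E\|\sigma-\rho\|_1\leq2\sqrt d$. Since
$\sqrt{22}<5$, it suffices to show that
\begin{equation}
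\label{eq:goal}
2d\leq(\sqrt g+\sqrt{11}\,\Theta)^2.
\end{equation}

For $T\subseteq[k]$, partition $I$ into {\em $T$-blocks} according to the
values of the coordinates in $T$. For a block $\beta$ let
$\sigma_\beta:=\sum_{i\in\beta}\tau_i$, so that
$0\leq\sigma_\beta\leq\sigma$. Define
\[
m_T:=\E\sum_{T\text{-blocks }\beta}Q(\sigma_\beta),\qquad
y:=\sqrt{2\max\{d,\ \max_{T\neq\emptyset}m_T\}}.
\]
The only $\emptyset$-block is $I$. Hence $m_\emptyset=1+d$ by
Lemma~\ref{lem:Q}(c).

Next we define the weighted Gram matrices. Consider random arrays
$u=(u_{ij}(t))_{i,j\in I,\,t\geq0}$ of matrices on $M$, square integrable
in $t$, with the real inner product
\[
\langle u,w\rangle:=\mathrm{Re}\,\E\sum_{i,j}\int_0^\infty
\Tr[u_{ij}(t)^\dag w_{ij}(t)]\,dt
\]
and its norm $\|\cdot\|$. Let $\sP_S$ be the orthogonal projection that
keeps the entries with $j\in\cN_S(i)$. Let $\sB_T$ be the one that keeps
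the entries with $i$ and $j$ in a common $T$-block. The $\sP_S$ are
mutually orthogonal and sum to the identity. By inclusion-exclusion,
\begin{equation}
\label{eq:mobius}
\sB_T=\sum_{S\supseteq T}\sP_S,\qquad
\sP_S=\sum_{T\supseteq S}(-1)^{|T\setminus S|}\,\sB_T.
\end{equation}
For a family $H=(H_i)_{i\in I}$ of random Hermitian matrices, define
\[
u_{ij}(t):=\tau_i^{1/2}K_\sigma(t)\,\tau_j^{1/2},\qquad
w[H]_{ij}(t):=\tau_i^{1/2}H_i\,K_\rho(t)\,\tau_j^{1/2}.
\]
Write $F_S:=(F_{i,S})_i$ and $w:=w[\one]$. We smooth each part $\sP_Sw$ in
its own way, by setting
\begin{equation}
\label{eq:wprime}
w':=\sum_S\sP_S\,w[\one-F_S],\qquad\mbox{so that}\qquad
w=w'+\sum_S\sP_S\,w[F_S].
\end{equation}
The next two lemmas control the smoothed array and the remainders.

\begin{lemma}
\label{lem:norms}
We have $\|u\|^2=1$ and
$\|\sP_\emptyset w'\|^2\leq1+g-\eta_\emptyset$. For $S\neq\emptyset$, we
have $\|\sP_Sw'\|^2\leq\eta_S$.
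\end{lemma}
\begin{proof}
Summing over $i$ and $j$ gives
$\|u\|^2=\E\int_0^\infty\Tr[\sigma^2\exp(-t\sigma)]\,dt=\E\Tr\sigma=1$.

Fix $S$ and let $G_i:=\one-F_{i,S}$. The matrix $G_i\tau_iG_i$ is
determined by $\xi_i$, and the map $\cL$ is not random. Conditioning on
$\xi_i$ therefore gives
\[
\|\sP_Sw'\|^2
=\sum_i\E\Tr\Big[G_i\tau_iG_i\,\cL\Big(\sum_{j\in\cN_S(i)}\tau_j\Big)\Big]
=\sum_i\E\Tr[\tau_i\,G_iY_{i,S}G_i].
\]
If $S\neq\emptyset$, then
$G_iY_{i,S}G_i=Y_{i,S}(\one+Y_{i,S})^{-2}\leq F_{i,S}$, and the sum is at
most $\eta_S$. If $S=\emptyset$, then $G_iY_{i,\emptyset}G_i\leq(1+g)G_i$,
and the sum is at most $(1+g)(1-\eta_\emptyset)\leq1+g-\eta_\emptyset$.
\end{proof}

\begin{lemma}
\label{lem:remainder}
For every $T$ we have $\langle u,\sB_Tw\rangle=m_T$. Moreover,
\[
\langle u,\sP_S\,w[F_S]\rangle\leq2^{k-|S|}\,y\sqrt{\eta_S}
\quad(S\neq\emptyset),\qquad
\langle u,\sP_\emptyset\,w[F_\emptyset]\rangle\leq
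\eta_\emptyset+2^k\,y\sqrt{\eta_\emptyset}.
\]
\end{lemma}
\begin{proof}
We have
$\Tr[u_{ij}(t)^\dag\,w[H]_{ij}(t)]=\Tr[\tau_iH_iK_\rho(t)\tau_jK_\sigma(t)]$.
Summing over $j$ in the $T$-block of $i$ and integrating gives
\begin{equation}
\label{eq:block}
\langle u,\sB_T\,w[H]\rangle=\mathrm{Re}\,\E
\sum_{T\text{-blocks }\beta}\ \sum_{i\in\beta}\Tr[\tau_iH_iZ_\beta],
\qquad Z_\beta:=\cR(\sigma_\beta).
\end{equation}
Taking $H_i=\one$ proves the first claim.

Now take $H=F_S$. Since $0\leq F_{i,S}\leq\one$, we have
$\sum_i\E\Tr[\tau_iF_{i,S}^2]\leq\eta_S$. For any matrix $Z$,
\begin{equation}
\label{eq:cs}
|\Tr[\tau_iF_{i,S}Z]|\leq
\sqrt{\Tr[\tau_iF_{i,S}^2]}\,\sqrt{\Tr[Z\tau_iZ^\dag]}.
\end{equation}
Let $T\neq\emptyset$. Apply Cauchy-Schwarz to the sums and the expectation
in Equation~\ref{eq:block}, and then use $\sigma_\beta\leq\sigma$ and
Lemma~\ref{lem:Q}(a). This gives
\[
|\langle u,\sB_T\,w[F_S]\rangle|
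\leq\sqrt{\eta_S}\,
\Big(\E\sum_\beta\Tr[Z_\beta\sigma_\beta Z_\beta^\dag]\Big)^{1/2}
\leq\sqrt{\eta_S}\,\sqrt{2m_T}\leq y\sqrt{\eta_S}.
\]
For $T=\emptyset$, Lemma~\ref{lem:Q}(c) gives $Z_I=\one+\frac12Z$ with
$Z:=\cR(\sigma-\rho)$. By Lemma~\ref{lem:Q}(a),
$\E\Tr[Z\sigma Z^\dag]\leq8d$. So Equations~\ref{eq:block} and \ref{eq:cs}
give
\[
\langle u,\sB_\emptyset\,w[F_\emptyset]\rangle
\leq\eta_\emptyset+\tfrac12\sqrt{\eta_\emptyset}\,\sqrt{8d}
\leq\eta_\emptyset+y\sqrt{\eta_\emptyset}.
\]
Finally, expand $\sP_S$ by Equation~\ref{eq:mobius}. There are $2^{k-|S|}$
terms. The term $T=\emptyset$ occurs only when $S=\emptyset$, and then its
sign is positive. This proves the lemma.
\end{proof}

It remains to combine these estimates. Let $\Gamma:=\|u-w'\|$, so that
$2\langle u,w'\rangle=1+\|w'\|^2-\Gamma^2$. By Equation~\ref{eq:wprime}
and Lemma~\ref{lem:remainder},
\[
1+d=\langle u,w\rangle\leq\langle u,w'\rangle+\eta_\emptyset+y\Theta.
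\]
Lemma~\ref{lem:norms} gives
$\|w'\|^2\leq1+g-\eta_\emptyset+\sum_{S\neq\emptyset}\eta_S$. Hence,
\begin{equation}
\label{eq:first}
2d+\Gamma^2\leq g+\sum_S\eta_S+2y\Theta\leq g+\Theta^2+2y\Theta.
\end{equation}
For $T\neq\emptyset$, Lemma~\ref{lem:norms} gives
$\|\sB_Tw'\|\leq\Theta$. Using Lemma~\ref{lem:remainder} again,
\[
m_T=\langle u-w',\sB_Tw'\rangle+\|\sB_Tw'\|^2
+\sum_{S\supseteq T}\langle u,\sP_S\,w[F_S]\rangle
\leq\Gamma\Theta+\Theta^2+y\Theta.
\]
Thus $2m_T\leq\Gamma^2+3\Theta^2+2y\Theta$. Together with
Equation~\ref{eq:first} and the definition of $y$, this yields
\[
y^2\leq g+4\Theta^2+4y\Theta
\quad\Longrightarrow\quad
y\leq2\Theta+\sqrt{g+8\Theta^2}\leq\sqrt g+5\Theta.
\]
Substituting into Equation~\ref{eq:first} gives
$2d\leq g+2\sqrt g\,\Theta+11\Theta^2$. This implies
Equation~\ref{eq:goal}, and Proposition~\ref{prop:general} is proved.

\section{Fully smooth soft covering with square root error}
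\label{sec:main}
We can now state and prove our main theorem.

\begin{theorem}
\label{thm:main}
In the setting of Section~\ref{sec:warmup}, suppose that the samples are
$(e,f,g)$-dependent. Then for every $0\leq\epsilon<1$,
\[
\E\|\sigma-\rho\|_1\leq\sqrt{2g}+5\cdot3^k\sqrt e+
5\sum_{S\neq\emptyset}2^{k-|S|}
\left(\sqrt\epsilon+\sqrt{\frac{f_S\,2^{D^\epsilon_S}}{A_S}}\right).
\]
In particular, let $\delta>0$ and suppose that for every nonempty
$S\subseteq[k]$,
\begin{equation}
\label{eq:rates}
\log A_S\geq
D_2^\epsilon(\rho^{X_SM}\,\|\,q^{X_S}\otimes\rho^M)
+\log f_S+\log\delta^{-1}.
\end{equation}
Then,
\[
\E\|\sigma-\rho\|_1\leq
\sqrt{2g}+5\cdot3^k(\sqrt\epsilon+\sqrt e+\sqrt\delta).
\]
\end{theorem}

\noindent{\bf Remarks:}

\noindent
1.\ The hypotheses of \cite[Theorem~1]{Sen:flatten} imply
Equation~\ref{eq:rates} with $\delta=\sqrt\epsilon/8$. So under exactly
those hypotheses, Equation~\ref{eq:old} improves to
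$O(\epsilon^{1/4}+e^{1/2}+g^{1/2})$. Another $\frac12\log\epsilon^{-1}$
bits of slack turn $\epsilon^{1/4}$ into $\epsilon^{1/2}$. This comparison
is for fixed $k$; our constant in front of the $e$ term grows faster with
$k$ than the one in \cite{Sen:flatten}.

\noindent
2.\ The parties need not be independent of one another, provided that
each $x(a)$ has distribution $q$.

\medskip

\begin{proof}
Apply Proposition~\ref{prop:general} with $\xi_a:=x(a)$ and
$\tau_a:=W(x(a))/A_{[k]}$. When $x(a)=x$ we have
$Y_{a,S}=\cL(\bW_{a,S}(x))/A_S$. Also, $\eta_S$ is the average over $a$ of
$\E_{x\sim q}\Tr[W(x)F_{a,S}]$. Only points with $p(x)>0$ contribute to
it, and $q(x)\Tr W(x)=p(x)$.

Fix $a$ and $S$, and let $\theta$ be as in Definition~\ref{def:dependent}.
The bounds on $F_{a,S}$ below are trivial when $\theta(x)=0$, so assume
that $\theta(x)>0$.

Let $S=\emptyset$. Since $\cL$ preserves order and $\cL(\rho)=\one$, all
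eigenvalues of $Y_{a,\emptyset}$ are at most $(1+g)/\theta(x)$. Hence
$F_{a,\emptyset}\leq(1-\theta(x))\one$, and so $\eta_\emptyset\leq e$.

Let $S\neq\emptyset$, and put $c:=f_S/A_S$ and $L:=\cL(W_S(x_S))$. Then
$Y_{a,S}\leq cL/\theta(x)$. For $z\geq0$ and $0<\theta\leq1$,
\[
\psi(z/\theta)-\psi(z)=\frac{z(1-\theta)}{(\theta+z)(1+z)}\leq1-\theta.
\]
Operator monotonicity of $\psi$ thus gives
$F_{a,S}\leq\psi(cL)+(1-\theta(x))\one$. The matrix $\psi(cL)$ depends
only on $x_S$, so averaging over the other coordinates replaces $W$ by
$W_S$. We get $\eta_S\leq e+\E_q\Tr[W_S\,\psi(cL)]$. By
Lemma~\ref{lem:tail},
\[
\sqrt{\eta_S}\leq\sqrt e+\sqrt\epsilon+\sqrt{f_S\,2^{D^\epsilon_S}/A_S}.
\]
Since $\sum_{S\subseteq[k]}2^{k-|S|}=3^k$, the theorem follows.
\end{proof}

The same proof handles superposition codebooks. We illustrate this with
the CMG covering problem of \cite{Sen:telescoping,Sen:flatten}, which
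provides the privacy guarantee for the wiretap interference channel. Here
$x=(x'_1,x_1,x'_2,x_2)$ and $q(x)=p(x)=p(x'_1,x_1)\,p(x'_2,x_2)$. The two
parties are independent. Party $s$ draws $A'_s$ independent clouds, each
consisting of a centre and $A_s$ satellites. Each satellite together with
its centre has distribution $p(x'_s,x_s)$, but the satellites in a cloud
may depend on one another. The state $\sigma$ is the average of $\rho_x$
over all choices $(a'_1,a_1,a'_2,a_2)$ of clouds and satellites.

Encode such a choice as the $4$-tuple
$(a'_1,\,(a'_1,a_1),\,a'_2,\,(a'_2,a_2))$, and name its coordinates
$X'_1,X_1,X'_2,X_2$. Then $\cN_S$ is empty unless $S$ contains $X'_s$
whenever it contains $X_s$. Call such sets {\em admissible}. There are
eight nonempty admissible sets. Let $A_S$ be the product of those numbers
among $A'_1,A_1,A'_2,A_2$ that correspond to $S$. The definitions of
$W_S$ and $\bW_{a,S}$, and Definition~\ref{def:dependent}, now apply
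unchanged.

\begin{corollary}
\label{cor:CMG}
Suppose that the CMG codebook is $(e,f,0)$-dependent, and that
Equation~\ref{eq:rates} holds for the eight nonempty admissible sets. Then
$\E\|\sigma-\rho\|_1\leq165(\sqrt\epsilon+\sqrt e+\sqrt\delta)$.
\end{corollary}
\begin{proof}
Fact~\ref{fact:split}, Lemma~\ref{lem:tail} and the proof of
Theorem~\ref{thm:main} do not use the product form of $q$. So the bound on
$\sqrt{\eta_S}$ holds for the eight sets. We have $\eta_S=0$ for
inadmissible $S$. Distinct clouds are independent, so
$Y_{a,\emptyset}\leq\one$ and $\eta_\emptyset=0$. The weights $2^{4-|S|}$
of the eight sets add up to $(4+2+1)^2-16=33$. Now apply
Proposition~\ref{prop:general}.
\end{proof}

\section{The square roots are necessary}
\label{sec:lower}
For pairwise independent samples the error is linear in $\epsilon$
\cite{Sen:telescoping}. One might hope for the same whenever $e=g=0$ and
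$f=1$. Part (a) below shows that this is false, even if all conditional
mean states equal their pairwise independent values. All our examples are
classical. They extend to larger $k$ by adding parties with one letter
alphabets and sufficiently many samples.

\begin{proposition}
\label{prop:lower}
For $k=1$ and every number of samples $A\geq2$, the following instances
exist.
\begin{enumerate}
\item[(a)] For $0<\epsilon\leq1/2$, a $(0,1,0)$-dependent instance with
$D_\infty^\epsilon(\rho^{XM}\|q\otimes\rho)\leq1$ and
$\E\|\sigma-\rho\|_1\geq\frac12\sqrt\epsilon$.
\item[(b)] For $0<b\leq1$, an instance that is both $(0,1,b^2)$-dependent
and $(b^2,1,0)$-dependent, with $D_\infty(\rho^{XM}\|q\otimes\rho)=1$ and
$\E\|\sigma-\rho\|_1\geq b$.
\item[(c)] An instance with independent samples that satisfies
Equation~\ref{eq:rates} with $\epsilon=0$, $f=1$ and $\delta=2/A$, and has
$\E\|\sigma-\rho\|_1\geq\sqrt{\delta/6}$.
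\end{enumerate}
Moreover, for $k=2$ the term $\log f_S$ cannot be dropped from
Equation~\ref{eq:rates}.
\end{proposition}
\begin{proof}
(a) Let $M$ be one dimensional, $\cX:=\{0,1,*\}$ and
$b:=\sqrt{\epsilon/2}$. For a number $0<z\leq b^2$ to be fixed below, draw
the samples in one of four ways.
\begin{itemize}
\item With probability $(1-b^2)/2$, draw independent bits of mean
$(1+b)/2$.
\item With probability $(1-b^2)/2$, draw independent bits of mean
$(1-b)/2$.
\item With probability $b^2-z$, put $*$ in one uniformly random position
and $0$ elsewhere.
\item With probability $z$, put $*$ in every position.
\end{itemize}
Each sample has the same distribution $q$, with $q(1)=(1-b^2)/2$ and
$q(*)=(b^2-z)/A+z$. Define
\[
p(0):=0,\qquad p(1):=\frac{1-b^2}{1+b^2},\qquad p(*):=\frac{2b^2}{1+b^2}.
\]
The continuous function $z\mapsto q(*)^2/z$ tends to infinity as $z\to0$,
and it equals $b^2\leq p(*)$ at $z=b^2$. So we can fix $z$ such that
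$q(*)^2/z=p(*)$. Then $W(0)=0$, $W(1)=2/(1+b^2)$ and $W(*)=q(*)/z$.

Let $x$ and $x'$ be the samples in two distinct positions. The symbols $1$
and $*$ never occur together. Also $\Pr[x'=1\mid x=1]=(1+b^2)/2$ and
$\Pr[x'=*\mid x=*]=z/q(*)$. Hence $\E[W(x')\mid x]=1$ for $x=1$ and for
$x=*$. Since $\E[W(x')]=1$, the same holds for $x=0$. So the instance is
$(0,1,0)$-dependent, and it also meets the hypothesis of
\cite{Sen:flatten} with these parameters.

Deleting the symbol $*$ changes $p$ by $p(*)\leq\epsilon$. Therefore
$D_\infty^\epsilon\leq\log W(1)\leq1$. Conditioned on the second way of
sampling, $\sigma$ has mean $(1-b)/(1+b^2)\leq1-b$. Since $\E\sigma=1$ and
$b^2\leq1/4$,
\[
\E|\sigma-1|=2\E[\max\{1-\sigma,0\}]\geq(1-b^2)\,b
\geq\tfrac34\sqrt{\epsilon/2}\geq\tfrac12\sqrt\epsilon.
\]

(b) Let $p=q$ be uniform on $\{0,1\}$ and $\rho_x:=\ketbra{x}$. Choose a
uniformly random sign, and then draw independent bits of mean
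$(1\pm b)/2$. The matrix $\E[\rho_{x'}\mid x]$ has eigenvalues
$(1\pm b^2)/2$, so it is at most $(1+b^2)\rho$. The two dependence claims
follow by taking $\theta=1$ and $\theta=1/(1+b^2)$ for $S=\emptyset$.
Given the sign, the mean of $\sigma$ is at distance $b$ from $\rho$. So
the error is at least $b$ by convexity.

(c) Take $b=0$ in the previous example. The error is $\E|R|/A$, where $R$
is a sum of $A$ independent uniform signs. H\"{o}lder's inequality gives
$\E|R|\geq(\E R^2)^{3/2}/(\E R^4)^{1/2}\geq\sqrt{A/3}$.

For the last claim, let $p=q$ be uniform on
$\mathbb{Z}_n\times\mathbb{Z}_n$ and let $\rho_x:=\ketbra{x_1+x_2}$. The
first party draws independent samples. The second party repeats a single
uniform symbol $A_2$ times. Definition~\ref{def:dependent} holds with
$e=g=0$, $f_{\{1\}}=n$ and $f_{\{2\}}=f_{\{1,2\}}=1$. The divergences are
$D^0_{\{1\}}=D^0_{\{2\}}=0$ and $D^0_{\{1,2\}}=\log n$. For
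$A_1=\lfloor n/2\rfloor$, the state $\sigma$ has rank at most $n/2$. So
the error is at least $1$, however large $n$ and $A_2$ are.
\end{proof}

\section{Multipartite soft covering for expander walks}
\label{sec:expander}
We will use only the way in which a walk averages real valued functions.
Let $x(1),\ldots,x(A)$ be the samples of a single party, each with
distribution $q$. For a function $v$ with values in a real vector space,
write
\[
\Delta v:=\frac1A\sum_{a=1}^Av(x(a))-\E_qv.
\]
\begin{definition}
\label{def:sampler}
Let $\nu>0$. The samples form a {\em $\nu$-sampler in variance} if
$\E[(\Delta\phi)^2]\leq\nu^{-1}\E_q\phi^2$ for every real function $\phi$.
They form a {\em $\nu$-sampler in concentration} if
$\E[\exp(\nu\Delta\phi)]\leq\exp(\nu\E_q\phi^2)$ for every function $\phi$
with values in $[-1,1]$.
\end{definition}

\begin{theorem}
\label{thm:sampler}
In the setting of Section~\ref{sec:warmup}, let the $k$ parties be
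independent and let $0\leq\epsilon<1$. For $\nu_1,\ldots,\nu_k>0$ put
$\nu_S:=\prod_{s\in S}\nu_s$ and $\nu_{\min}:=\min_s\nu_s$. Let
$\Lambda:=\max_xp(x)/q(x)$.
\begin{enumerate}
\item[(a)] If each party $s$ uses a $\nu_s$-sampler in variance, then
\[
\E\|\sigma-\rho\|_1\leq\sum_{S\neq\emptyset}
\left(2^{|S|}\epsilon+\sqrt{2^{D^\epsilon_S}/\nu_S}\right).
\]
\item[(b)] If each party $s$ uses a $\nu_s$-sampler in concentration, then
for every $t>0$, with probability at least $1-k2^k\exp(-t)$,
\[
\|\sigma-\rho\|_1\leq\sum_{S\neq\emptyset}4^{|S|}
\left(\epsilon+\sqrt{2^{D^\epsilon_S}/\nu_S}\right)
+4\cdot5^k\Lambda\sqrt{t/\nu_{\min}}.
\]
\end{enumerate}
\end{theorem}

Let $P$ be a transition matrix with stationary distribution $q$, viewed as
an operator on $L^2(q)$. Let $\Pi$ be the orthogonal projection onto the
constant functions. A {\em $\lambda$-expander walk} is a stationary Markov
chain with $\|P-\Pi\|_\infty\leq\lambda<1$. For the random walk on a
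regular undirected graph, we can take $\lambda$ to be the second largest
absolute value of an eigenvalue of $P$.

\begin{corollary}
\label{cor:expander}
Let the parties be independent, and let party $s$ take its $A_s$ samples
from a $\lambda_s$-expander walk. Let $0<\epsilon<1$, and suppose that for
every nonempty $S\subseteq[k]$,
\[
\sum_{s\in S}\log\frac{(1-\lambda_s)A_s}{4}\geq
D_2^\epsilon(\rho^{X_SM}\,\|\,q^{X_S}\otimes\rho^M)+\log\epsilon^{-2}.
\]
Then $\E\|\sigma-\rho\|_1\leq(3^k+2^k)\epsilon$. Moreover, for every
$\alpha>0$,
\[
\Pr\left[\|\sigma-\rho\|_1>2\cdot5^k\epsilon+\alpha\right]\leq
k2^k\exp\left(-\frac{\alpha^2\min_s(1-\lambda_s)A_s}
{64\cdot25^k\Lambda^2}\right).
\]
\end{corollary}

\noindent{\bf Remarks:}

\noindent
1.\ In the usual case $p=q$ we have $\Lambda=1$. The rate region is the
one for independent samples in \cite{Sen:telescoping,Sen:MatrixChernoff},
with $\log(4/(1-\lambda_s))$ extra bits for party $s$.

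\noindent
2.\ Both properties in Definition~\ref{def:sampler} are preserved when a
fixed map is applied to every sample. So a party may also walk on a large
constant degree expander whose vertices are labelled by symbols in the
proportions $q^{X_s}$. The number of vertices does not enter the bounds.

\subsection{Expander walks are samplers}
Bounds of the following kind are well known \cite{Lezaud}. We include a
proof to fix the constants. It uses the operator comparison of
\cite{LeonPerron,FanJiangSun}.

\begin{lemma}
\label{lem:walk}
The $A$ samples of a $\lambda$-expander walk form a $\nu$-sampler both in
variance and in concentration, with $\nu:=(1-\lambda)A/4$.
\end{lemma}
\begin{proof}
The covariance of $\phi(x(a))$ and $\phi(x(b))$ is at most
$\lambda^{|a-b|}\E_q\phi^2$. Summing over $a$ and $b$ gives
$\E[(\Delta\phi)^2]\leq\frac{1+\lambda}{(1-\lambda)A}\E_q\phi^2$, which
proves the first claim.

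For the second claim we can assume $\lambda>0$, by continuity. Let
$|\phi|\leq1$, and put
\[
\gamma:=1-\lambda,\qquad m:=\E_q\phi^2,\qquad
z:=\tfrac14(\phi-\E_q\phi-m).
\]
Let $U$ be the operator of multiplication by $\exp(\gamma z)$, and let
$\hat P:=\lambda\one+\gamma\Pi$. Then $P=\hat P^{1/2}C\hat P^{1/2}$, where
$C:=\Pi+(P-\Pi)/\lambda$ has norm at most one. Since $\hat P^{1/2}$ fixes
the constant function $1$,
\[
\E[\exp(\nu\Delta\phi-\nu m)]=\langle1,U(PU)^{A-1}1\rangle_q
\leq\|\hat P^{1/2}U\hat P^{1/2}\|_\infty^A.
\]
It thus suffices to show that $\hat P\leq U^{-1}$. As
$\exp(-\gamma z)\geq1-\gamma z$, it suffices to show that
$(\E_qh)^2\leq\E_q[(1-z)h^2]$ for all real functions $h$. By
Cauchy-Schwarz, this holds if $z<1$ and $\E_q[1/(1-z)]\leq1$.

Since $-\phi-\phi^2\leq1/4$ pointwise, we have $z\leq5/16$. Also
$\E_qz=-m/4$ and $\E_qz^2\leq(m+m^2)/16\leq m/8$. Therefore
\[
\E_q\frac1{1-z}=1+\E_qz+\E_q\frac{z^2}{1-z}
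\leq1-\frac m4+\frac{2m}{11}\leq1.
\]
This proves the lemma.
\end{proof}

\subsection{From scalar to vector valued concentration}
Let $\cV$ be a finite dimensional real inner product space with norm
$|\cdot|$. Let $\|\cdot\|$ be a second norm on $\cV$ with
$\|\cdot\|\leq|\cdot|$. On functions $v$ from the alphabet of one party to
$\cV$, define
\begin{equation}
\label{eq:lift}
|v|_\nu:=\sqrt{\nu^{-1}\E_q|v|^2},\qquad
\|v\|_\nu:=\min_{v=v'+v''}\Big(|v'|_\nu+\E_q\|v''\|\Big).
\end{equation}
The first norm again comes from an inner product, and the second is again
a norm dominated by the first. This is what allows the next lemma to be
iterated. Note also that $\|v\|_\nu\leq\E_q\|v\|$.

We need the Donsker-Varadhan change of measure inequality for a shifted
Gaussian.
\begin{fact}
\label{fact:DV}
Let $\zeta$ be a centred Gaussian vector in $\cV$ with covariance
$\one/n$, where $n>0$. For every $h\in\cV$ and every bounded measurable
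function $\Phi$ on $\cV$,
\[
\E_\zeta\Phi(h+\zeta)\leq\ln\E_\zeta\exp(\Phi(\zeta))+n|h|^2/2.
\]
\end{fact}

\begin{lemma}
\label{lem:vector}
Suppose that $\|v(x)\|\leq B$ for all $x$. For a $\nu$-sampler in
concentration and any $t>0$,
\[
\Pr\left[\|\Delta v\|>4\|v\|_\nu+8B\sqrt{t/\nu}\right]\leq2\exp(-t).
\]
\end{lemma}
\begin{proof}
By scaling we can take $B=1$. Let $v=v'+v''$ attain the minimum in
Equation~\ref{eq:lift}. Then $\|v''(x)\|\leq1$ for every $x$, since
otherwise replacing $(v'(x),v''(x))$ by $(0,v(x))$ would lower the value.
Hence $\|v'(x)\|\leq2$. Put
\[
\omega:=\E_q\|v''\|,\qquad n:=\E_q|v'|^2+\frac t2,\qquad
\kappa:=\frac12\sqrt{\frac{2t+n/2}{\nu}}.
\]
We have $\kappa\leq|v'|_\nu/\sqrt8+\frac34\sqrt{t/\nu}$. So it suffices to
show that with probability at least $1-2\exp(-t)$,
\begin{equation}
\label{eq:vectorgoal}
\|\Delta v\|\leq3\omega+\tfrac{21}{2}\kappa.
\end{equation}
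Since $\|\Delta v\|\leq2$ always, we can assume that $\kappa\leq1/4$.

Let $\clip(z):=\max\{-1,\min\{z,1\}\}$, and let $\zeta$ be as in
Fact~\ref{fact:DV}, independent of the samples. For $h\in\cV$ define
\[
\phi_h(x):=\clip(\kappa\langle h,v'(x)\rangle),\qquad
r(x):=\frac12\min\left\{1,\frac{\kappa^2|v'(x)|^2}{n}\right\}
+\kappa\|v''(x)\|.
\]
Then $0\leq r\leq1$ and $\E_qr^2\leq\E_qr\leq\kappa^2/2+\kappa\omega$. By
Definition~\ref{def:sampler} and Markov's inequality, each of the two
events
\begin{equation}
\label{eq:events}
\E_\zeta\exp\big(\nu\Delta\phi_\zeta-\nu\E_q\phi_\zeta^2\big)\leq\exp(t),
\qquad
\Delta r\leq\E_qr+t/\nu
\end{equation}
fails with probability at most $\exp(-t)$. Fix samples for which both
hold. By duality there is an $h$ with
$\langle h,\Delta v\rangle=\|\Delta v\|$ and
$|\langle h,\cdot\rangle|\leq\|\cdot\|$. Since $\|\cdot\|\leq|\cdot|$, we
have $|h|\leq1$.

We claim that for every $x$,
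\begin{equation}
\label{eq:approx}
\big|\E_\zeta\phi_{h+\zeta}(x)-\kappa\langle h,v(x)\rangle\big|\leq r(x).
\end{equation}
Put $z:=\kappa\langle h,v'(x)\rangle\in[-\frac12,\frac12]$ and
$Z:=\kappa\langle\zeta,v'(x)\rangle$. The latter is a centred Gaussian of
variance $\kappa^2|v'(x)|^2/n$. Clipping moves $z+Z$ by at most
$\max\{|Z|-\frac12,0\}\leq Z^2/2$. Hence
$|\E\clip(z+Z)-z|\leq\frac12\E Z^2$. The function $z\mapsto\E\clip(z+Z)$
is odd, nondecreasing and $1$-Lipschitz, so its value lies between $0$ and
$z$. Hence also $|\E\clip(z+Z)-z|\leq\frac12$. Together with
$|\langle h,v''(x)\rangle|\leq\|v''(x)\|$, these two bounds prove
Equation~\ref{eq:approx}.

From Equation~\ref{eq:approx} and the second event in
Equation~\ref{eq:events},
\[
\kappa\|\Delta v\|\leq\E_\zeta\Delta\phi_{h+\zeta}+\Delta r+2\E_qr
\leq\E_\zeta\Delta\phi_{h+\zeta}+\tfrac32\kappa^2+3\kappa\omega+t/\nu.
\]
Now apply Fact~\ref{fact:DV} to
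$\Phi(h'):=\nu\Delta\phi_{h'}-\nu\E_q\phi_{h'}^2$, and use the first event
in Equation~\ref{eq:events}. This gives
\[
\E_\zeta\Delta\phi_{h+\zeta}
\leq\E_\zeta\E_q\phi_{h+\zeta}^2+\frac{t+n/2}{\nu}
\leq5\kappa^2+\frac{t+n/2}{\nu},
\]
where we used $|\langle h,v'(x)\rangle|\leq2$ and $\E_q|v'|^2\leq n$.
Since $(2t+n/2)/\nu=4\kappa^2$, the last two displays give
$\kappa\|\Delta v\|\leq\frac{21}2\kappa^2+3\kappa\omega$. This is
Equation~\ref{eq:vectorgoal}.
\end{proof}

\subsection{Iterating over the parties}
We now prove Theorem~\ref{thm:sampler}. Let $\Delta_s$ be the operator
$\Delta$ of party $s$, acting on the variable $x_s$, and let
$\Delta_S:=\prod_{s\in S}\Delta_s$. The sample average of party $s$ is the
sum of $\Delta_s$ and the expectation over $x_s$. Expanding the product of
these $k$ sums gives the usual telescoping identity
\cite{Cheng:convexsplit,Sen:telescoping},
\begin{equation}
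\label{eq:telescope}
\sigma-\rho=\sum_{S\neq\emptyset}\Delta_SW_S.
\end{equation}

Part (a) follows the proof for independent samples. Split $W_S$ as in
Fact~\ref{fact:split}. The triangle inequality gives
$\E\|\Delta_SW''_S\|_1\leq2^{|S|}\epsilon$. By expanding in an orthonormal
basis, the variance bound extends to functions with values in any real
inner product space. Applying it to the independent parties one at a time
gives $\E|\Delta_SW'_S|_\rho^2\leq2^{D^\epsilon_S}/\nu_S$. By
Fact~\ref{fact:CS},
$\E\|\Delta_SW'_S\|_1\leq\sqrt{2^{D^\epsilon_S}/\nu_S}$. Summing over $S$
proves part (a).

For part (b), fix $S$, and relabel the parties so that
$S=\{1,\ldots,m\}$. Let $\cV_0$ be the space of Hermitian matrices on $M$,
with the norms $|\cdot|_{(0)}:=|\cdot|_\rho$ and
$\|\cdot\|_{(0)}:=\|\cdot\|_1$. By Fact~\ref{fact:CS}, the second is
dominated by the first. For $1\leq j\leq m$, let $\cV_j$ be the space of
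functions from $\cX_j$ to $\cV_{j-1}$. Give it the norms $|\cdot|_{(j)}$
and $\|\cdot\|_{(j)}$ of Equation~\ref{eq:lift}, formed with $q^{X_j}$ and
$\nu_j$. An element $v\in\cV_j$ is a matrix valued function of
$x_1,\ldots,x_j$. By induction on $j$,
\begin{equation}
\label{eq:twobounds}
\|v\|_{(j)}\leq\E_q\|v\|_1,\qquad
\|v\|_{(j)}\leq|v|_{(j)}=
\sqrt{\frac{\E_q|v|_\rho^2}{\nu_1\cdots\nu_j}}.
\end{equation}

Define $v_j:=\Delta_{j+1}\cdots\Delta_mW_S\in\cV_j$. Thus $v_m=W_S$,
$v_0=\Delta_SW_S$ and $v_{j-1}=\Delta_jv_j$. Every value of $W_S$ has
trace norm at most $\Lambda$. So every matrix value of $v_j$ has trace
norm at most $2^{m-j}\Lambda$. By Equation~\ref{eq:twobounds},
$\|v_j(x_j)\|_{(j-1)}\leq2^{m-j}\Lambda$ for every $x_j$.

The function $v_j$ is independent of the samples of party $j$. We can
therefore condition on it and apply Lemma~\ref{lem:vector}. With
probability at least $1-2m\exp(-t)$, we get for all $j\in[m]$ that
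\[
\|v_{j-1}\|_{(j-1)}\leq4\|v_j\|_{(j)}
+8\cdot2^{m-j}\Lambda\sqrt{t/\nu_{\min}}.
\]
Equation~\ref{eq:twobounds} and Fact~\ref{fact:split} give
$\|v_m\|_{(m)}\leq\epsilon+\sqrt{2^{D^\epsilon_S}/\nu_S}$. Also
$\sum_{j=1}^m4^{j-1}\cdot8\cdot2^{m-j}\leq4^{m+1}$. Chaining the $m$
inequalities therefore gives
\[
\|\Delta_SW_S\|_1\leq4^{|S|}\left(\epsilon+\sqrt{2^{D^\epsilon_S}/\nu_S}
+4\Lambda\sqrt{t/\nu_{\min}}\right).
\]
Now sum over $S$ in Equation~\ref{eq:telescope} and take a union bound.
Since $\sum_S4^{|S|}=5^k$ and $\sum_S2|S|=k2^k$, this proves part (b).

To obtain Corollary~\ref{cor:expander}, take $\nu_s:=(1-\lambda_s)A_s/4$
as in Lemma~\ref{lem:walk}. The rate conditions then say that
$\sqrt{2^{D^\epsilon_S}/\nu_S}\leq\epsilon$. Part (a) gives the bound in
expectation. Part (b) with
$t:=\alpha^2\nu_{\min}/(16\cdot25^k\Lambda^2)$ gives the tail bound.

\section{Conclusion}
\label{sec:conclusion}
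We have seen that telescoping survives the loss of pairwise independence
once it is carried out on pairs of samples. For a fixed number of parties,
this determines the optimal dependence of the covering error on
$\epsilon$, $e$, $g$ and $\delta$ for $(e,f,g)$-dependent samples. We have
also seen that scalar sampling bounds imply fully smooth multipartite soft
covering, which settles the case of expander walks in expectation and in
concentration.

Some questions remain. Our constants are exponential in $k$, and we do not
claim that they are optimal. In particular, the tail bound for independent
samples with $p=q$ has only a factor of $k$ in its exponent
\cite{Sen:MatrixChernoff}, where Corollary~\ref{cor:expander} has $25^k$.
We have also treated only classical samples. Lemma~\ref{lem:remainder}
uses nothing about how the matrices $\tau_i$ arise, so the method may
extend to fully quantum convex split with correlated background registers.

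\end{document}
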